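\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential mixing uniformly in the genus]{Exponential Mixing at a Genus-Independent Rate for the Teichm\"uller Flow in Spaces of Torus Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

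\begin{abstract}
We study the Teichm\"uller flow on the locus of simply branched covers of flat tori with degree $d$, genus $g$ and monodromy group $S_d$. For each $d$, we prove that it mixes exponentially for the Ratner class, with a rate and a constant which do not depend on $g$. Equivalently, the $\SL(2,\R)$ actions on these loci have a common spectral gap. The gap given by \cite{AGY}, \cite{AR} and \cite{AG} depends on the genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $d,g\ge2$ be integers. Let $\MM_{d,g}$ be the set of translation surfaces of genus $g$ and area one which cover a flat torus with degree $d$ and monodromy group $S_d$, with simple branching over $2g-2$ distinct points. This is an $\SL(2,\R)$ invariant subset of the principal stratum, and it is connected \cite{GK}. It carries a natural ergodic algebraic probability measure $\mu_{d,g}$, obtained by choosing the torus, the branch points and the monodromy uniformly. The \emph{Teichm\"uller flow} $T_t$ is the action of $a_t=\operatorname{diag}(e^t,e^{-t})$.

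Each of these flows mixes exponentially, by \cite{AG}. Our concern is what happens to the rate when the genus, and with it the dimension of $\MM_{d,g}$, goes to infinity. For $0<\alpha\le1$, write $R_\theta$ for the rotation of angle $\theta$ and set
$$
\|\phi\|_\alpha=\|\phi\|_{L^2}+\sup_{\theta\neq0}|\theta|^{-\alpha}\|\phi\circ R_\theta-\phi\|_{L^2}.
$$
The \emph{Ratner class} consists of the $\phi$ for which one of these norms is finite.

\begin{thm}\label{main}
For every $d\ge2$ and $0<\alpha\le1$ there exist $C,\delta>0$ such that, for every $g\ge2$, every $t\geq 0$ and all $\phi,\psi\in L^2(\mu_{d,g})$ with zero mean,
$$
\Big|\int\phi\,(\psi\circ T_t)\,d\mu_{d,g}\Big|\le Ce^{-\delta t}\|\phi\|_\alpha\|\psi\|_\alpha .
$$
Moreover, the representation of $\SL(2,\R)$ on $\bigoplus_{g\ge2}L^2_0(\mu_{d,g})$ has no almost invariant vectors.
\end{thm}

We will deduce Theorem \ref{main} from a statement about $\SL(2,\Z)$. Before giving it, we recall what is known about uniform gaps.

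\subsection{Uniform spectral gaps}

A spectral gap was established for strata of Abelian differentials by Avila, Gou\"ezel and Yoccoz \cite{AGY}, for strata of quadratic differentials by Avila and Resende \cite{AR}, and for all algebraic measures by Avila and Gou\"ezel \cite{AG}. None of these proofs gives a bound which survives as the genus grows. In fact no bound holds for all algebraic measures at once, because there are Teichm\"uller curves with arbitrarily small gap (see \cite{AG}, which uses \cite{EMc}, and \cite{MW}). The closest earlier result is due to Magee \cite{Ma}, who obtained a uniform gap for congruence covers of a fixed stratum, in the direction of Yoccoz's version of Selberg's conjecture. There the dimension does not vary, and uniformity comes from property (T).

The cone over $\MM_{d,g}$ has complex dimension $2g-1$, about half that of the stratum. For $d=2$ the action is a factor of a homogeneous one and Theorem \ref{main} is easy. For $d\ge3$ the branch points act on one another through a non-abelian braid monodromy, and we know of no earlier bound which is uniform in $g$.

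\begin{rem}
The union over $d$ of the $\MM_{d,g}$ is dense in the principal stratum, so by \cite{EMM} a subsequence of the $\mu_{d,g}$ converges to the Masur--Veech measure. A gap independent of both $d$ and $g$ would therefore pass to the principal strata. We do not prove this. Our constants depend on $d$, ineffectively, and the question of a genus-independent gap for the strata themselves is not settled here.
\end{rem}

\subsection{Hurwitz spaces}

Let $\Lambda\subset\R^2$ be a unimodular lattice, let $o$ be the origin of the torus $\R^2/\Lambda$, and let $n\ge2$ be even. We denote by $Z_n(\Lambda)$ the space of pairs $(P,\rho)$, where $P$ is a set of $n$ points of the torus different from $o$, and $\rho$ is a surjective homomorphism from the fundamental group of the complement of $P$, based at $o$, to $S_d$, which sends a small loop around any point of $P$ to a transposition. This is a finite cover of the configuration space, and we give it the normalized lift of Lebesgue measure. The group $\Gamma=\SL(2,\Z)$ acts on $Z_n=Z_n(\Z^2)$ preserving the measure.

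\begin{thm}\label{discrete}
For every $d\ge2$ there exists $n_0$ such that the representation of $\Gamma$ on $\bigoplus L^2_0(Z_n)$, the sum being over even $n\ge n_0$, has no almost invariant vectors.
\end{thm}

\subsection{Outline of the proof}

It suffices to work with a convex cocompact subgroup of $\Gamma$, hence with bounded geodesics. Along such a geodesic the torus has a sequence of partitions into two rectangles. Reading the branch points of each rectangle from left to right gives two words in the transpositions, and these words form a Markov chain, with no error term. One step of the chain is essentially an inverse riffle shuffle (see \cite{BD}), lifted to the braid group and acting by Hurwitz moves.

Two estimates are needed, both uniform in $n$. The first says that the chain contracts $L^2$ norms on the \emph{good} states, those in which each word contains a short block generating $S_d$. The shuffle averages over many commuting Hurwitz moves at once, and we exploit this with two tools from the theory of quantum spin chains. The second is a recurrence estimate: from any state, however degenerate, the chain is in a good state after $O(\log n)$ steps, except with probability $n^{-c}$. It combines Keane's minimality theorem with a comparison to a branching process with immigration.

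Together they give contraction by a power of $n$ in $O(\log n)$ steps, which is a rate independent of $n$. The constants in front of the exponential do depend on $n$, but the spectral theorem removes them.

Until \S\ref{final} we assume $d\ge3$. The letters $c,C>0$ and $\theta<1$ denote constants which do not depend on $n$ and may change from line to line.

\section{Projections and words}

Here we collect the general facts that will be used. All projections are orthogonal, and $E\wedge F$ is the projection on the intersection of the ranges.

\begin{lemma}[\cite{FNW}, \cite{Kn}]\label{knabe}
Let $E_1,\dots,E_r$ be projections such that $E_i$ and $E_j$ commute for $|i-j|\ge2$, and $\|E_iE_{i+1}-E_i\wedge E_{i+1}\|\le1/4$. Then $\sum(1-E_i)\ge\frac12(1-\bigwedge E_i)$.
\end{lemma}

\begin{proof}
Let $F_i=1-E_i$ and $H=\sum F_i$. By \cite[Lemma 6.3]{FNW}, $F_iF_{i+1}+F_{i+1}F_i\ge-\frac14(F_i+F_{i+1})$. The other cross terms of $H^2$ are non-negative, so $H^2\ge H/2$.
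\end{proof}

The next statement is the detectability lemma of \cite{AALV}, in the form proved in \cite{AAV}.

\begin{lemma}\label{DL}
Let $Q_1,\dots,Q_r$ be projections, each commuting with all but two of the others. If $\phi=\prod(1-Q_i)\psi$, the product being taken in any order, then $\sum\|Q_i\phi\|^2\le4(\|\psi\|^2-\|\phi\|^2)$.
\end{lemma}

Let $\CC$ be the set of transpositions of $S_d$. A \emph{word} is a finite sequence in $\CC$, and a \emph{block} is a set of consecutive letters. A word or block is \emph{generating} if its letters generate $S_d$. The \emph{Hurwitz move} $\sigma_i$ replaces the letters $(s,t)$ in positions $i,i+1$ by $(sts^{-1},s)$. It satisfies $\sigma_i^6=1$. We will use two classical facts.
\begin{enumerate}
\item[(W1)] Two generating words with the same length and the same product are related by Hurwitz moves \cite{Kl}.
\item[(W2)] The number of words of length $m$ with a given product of sign $(-1)^m$ is $\frac2{d!}|\CC|^m(1+O(\theta^m))$. A proportion $O(\theta^m)$ of them are not generating.
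\end{enumerate}
The second is the convergence of the random transposition walk on $S_d$.

The following is a variant of the method of random subproducts (compare \cite{BLS}).

\begin{lemma}\label{subproduct}
Consider a concatenation of $K$ blocks, each generating the same subgroup $H\subset S_d$. Give the letters independent random heights, and let $y_1<\dots<y_r$ be such that each height falls in each of the $r+1$ complementary intervals with probability at least $\eta>0$. Let $w(y)$ be the ordered product of the letters of height greater than $y$. Then the law of $(w(y_1),\dots,w(y_r))$ tends to the uniform law on $H^r$ as $K\to\infty$, at a speed depending only on $d,r,\eta$.
\end{lemma}

\begin{proof}
Call a letter essential if it is not in the group generated by the earlier letters of its block. Let $t_1,\dots,t_s$, with $s<d$, be the essential letters of one block, and condition on the heights of its other letters. The block then contributes a random element of $H^r$, whose atoms have mass at least $\eta^d$.

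Moving the height of $t_i$ across $y_a$ gives two atoms $x,x'$ such that $x'x^{-1}$ has $vt_iv^{-1}$ in coordinate $a$, for some $v\in\langle t_1,\dots,t_{i-1}\rangle$, and is trivial in the other coordinates. By induction on $i$, these elements generate $H^r$. So convolution with this law has norm less than $1$ on functions of zero mean. The laws that occur lie in a compact family with this property, so the bound is uniform. Finally, different blocks are independent.
\end{proof}

\section{The shuffle with monodromy}

\subsection{Rectangles}\label{rectangles}

Fix $0<c_0<1$, which will be specified in \S\ref{final}. A unimodular lattice $\Lambda$ is \emph{admissible} if $|xy|\ge c_0$ for all non-zero $(x,y)\in\Lambda$. Admissible lattices form a compact set, invariant under $a_t$.

Let $(x_j,y_j)$, $j\in\Z$, be the successive relative minima of $\Lambda$. Thus $y_j>0$ decreases, $|x_j|$ increases, the signs of the $x_j$ alternate, and $|x_j|y_{j+1}+|x_{j+1}|y_j=1$. The horizontal segment from $(-x_j,0)$ to $(-x_{j+1},0)$ and the vertical segment from $(0,0)$ to $(0,y_j+y_{j+1})$ cut the torus into two rectangles, of sizes $|x_j|\times y_{j+1}$ and $|x_{j+1}|\times y_j$, as in \cite{AW}.

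Let $\lambda$ be a large constant. For $k\in\Z$ take $j$ with $|x_j|\le\lambda^k<|x_{j+1}|$. We call the two segments $I_k$ and $V_k$, and the two rectangles the \emph{rectangles of level $k$}. Their widths are within a factor $A=c_0^{-2}$ of $\lambda^k$, and their heights within a factor $A$ of $\lambda^{-k}$. We have $I_k\subset I_{k+1}$ and $V_k\supset V_{k+1}$.

For $i\geq k$, the segment $I_i$ cuts each rectangle of level $k$ into horizontal \emph{slabs} of level $i$. Each slab has the full width of its rectangle of level $k$ and the full height of a rectangle of level $i$. The ratio $q$ of its height to that of its rectangle of level $k$ is within a factor $A^2$ of $\lambda^{k-i}$. Slabs of level $k+1$ are called \emph{floors}. If $\lambda$ is large in terms of $c_0$, then:
\begin{enumerate}
\item[(R1)] every floor has $q\le1/4$;
\item[(R2)] each rectangle of level $k$ has a floor in each rectangle of level $k+1$;
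\item[(R3)] $I_k\cap V_{k+1}=\{o\}$.
\end{enumerate}
Indeed, a vertical line crosses the same rectangle at most $A+1$ times in a row, which gives (R2). Another intersection point in (R3) would give a non-zero lattice vector with $|xy|\le2A^2/\lambda$.

\subsection{The Markov chain}\label{chain}

Let $(P,\rho)$ be a random point of $Z_n(\Lambda)$. The graph $\GG_k=I_k\cup V_k$ has free fundamental group of rank $3$. Let $\beta_k$ be the restriction of $\rho$ to this group.

In each rectangle of level $k$, join every point of $P$ to the bottom side by a vertical \emph{string}. The complement of the strings in the rectangle is simply connected, and we trivialize the cover over it, using a fixed path in $\GG_k$ from $o$ to the upper left corner. Crossing a string multiplies the holonomy by a transposition. Listing these from left to right gives one word for each rectangle.

\begin{definition}
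The \emph{state} $X_k$ consists of $\beta_k$ and the two words. The finite set of states, with the law of $X_k$, is denoted by $\Omega_k$. We let $\FF_k$ be the $\sigma$-algebra generated by $X_k$ and the abscissas of the points inside the rectangles of level $k$.
\end{definition}

The only constraints on a state are that the product of each word is the one prescribed by $\beta_k$, and that the data together generate $S_d$. By van Kampen's theorem, given $P$, the map $\rho\mapsto X_k$ is a bijection onto the states with the appropriate lengths. Hence, given the lengths, $X_k$ is uniform and independent of the positions of the points. In particular, given $\FF_k$, the heights of the points in their rectangles are independent and uniform.

The state $X_k$ is unchanged if points are moved vertically in their rectangles, or horizontally without changing their order. It follows that $\FF_k\subset\FF_{k+1}$, and that $X_{k+1}$ is determined by $X_k$ and the floor of each point. So there are Markov operators $K_k:L^2(\Omega_{k+1})\to L^2(\Omega_k)$, of norm $1$, such that
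$$
\E[f(X_{k+1})\mid\FF_k]=(K_kf)(X_k).
$$
To perform one step, each point chooses its floor independently, with the probabilities $q$.

Let $\BB$ be the $\sigma$-algebra generated by $P$ and $\sgn\circ\rho$. A function on $Z_n(\Lambda)$ is \emph{new} if its conditional expectation on $\BB$ vanishes. Let $\overline X_k$ consist of the two lengths and $\sgn\circ\beta_k$. Given $\BB$, the state $X_k$ is uniform among the states with the given $\overline X_k$. Therefore $f(X_k)$ is new if and only if $\E[f(X_k)\mid\overline X_k]=0$. Since $\overline X_k$ is $\BB$-measurable, $K_k$ takes new functions to new functions.

\subsection{Good states}

Let $L$ be a large constant, chosen after $\lambda$. Cut a word of length at least $2L$ into segments of length $L$, the last one absorbing the remainder. A \emph{window} is the union of two consecutive segments. The word is \emph{active} if one of its windows is generating. This is the case if it has a generating block of at most $L$ letters.

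\begin{definition}
A state is \emph{good} if both words are active and have length at least $n^{1/5}$. The set of good states is $G_k\subset\Omega_k$.
\end{definition}

By (W2), and since disjoint windows of a uniform word are independent, a uniform word of length $m$ with given product is inactive with probability $O(e^{-cm})$. So, on the event that both lengths are at least $n^{1/5}$,
\begin{equation}\label{typical}
\P(X_k\notin G_k\mid\overline X_k)\le Ce^{-cn^{1/5}},
\end{equation}
and $\beta_k$ is asymptotically uniform among its $(d!/2)^3$ values compatible with $\overline X_k$.

\section{The contraction estimate}

For a window $W$, let $\Pi_W$ be the projection of $L^2(\Omega_k)$ which averages over all generating contents of $W$ with the same product when the content of $W$ is generating, and does nothing otherwise. Let $\Pi$ be the projection which, for each active word, averages over all active words with the same length and product, and leaves inactive words as they are.

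\begin{lemma}\label{windows}
If $L$ is large then $\sum_W(1-\Pi_W)\ge\frac12(1-\Pi)$.
\end{lemma}

\begin{proof}
Consider consecutive windows $W=S_1S_2$ and $W'=S_2S_3$, and fix the total product and everything outside them. Let $Y$ be the set of contents for which $W$ or $W'$ is generating. Outside $Y$, both projections are the identity.

View the projections as resampling steps, and start anywhere in $Y$. By (W2), after the step $\Pi_{W'}$ the window $W$ is generating with probability $1-O(\theta^L)$. The step $\Pi_W$ then makes $S_1$ uniform and $S_2$ generating, up to an error $O(\theta^L)$ in total variation. A last step $\Pi_{W'}$ makes the whole content uniform on $Y$, up to the same error. So $Y$ is a single class for the two resamplings, and
$$
\|\Pi_W\Pi_{W'}-\Pi_W\wedge\Pi_{W'}\|^2=O(\theta^L).
$$
Thus Lemma \ref{knabe} applies.

It remains to see that $\bigwedge\Pi_W=\Pi$. Resampling keeps active words active and fixes the other words. Using the classes $Y$, we may bring an active word to one whose first window is generating. Sweeping to the right, we may then replace each segment before the last window by a fixed word, while keeping the next window generating. The last window ends up generating, with a prescribed product. So any two active words with the same length and product are connected.
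\end{proof}

\begin{lemma}\label{energy}
For $f\in L^2(\Omega_{k+1})$ we have $\|(1-\Pi)K_kf\|^2\le C(\|f\|^2-\|K_kf\|^2)$.
\end{lemma}

\begin{proof}
Let $u=K_kf$ and $\Delta=\|f\|^2-\|u\|^2$. Let $1-Q_i$ be the projection on the functions invariant under $\sigma_i$, where $i$ runs over pairs of adjacent letters in either word. Let $P_e$ and $P_o$ be the products of the $1-Q_i$ over the even and the odd positions.

Fix the lengths at level $k$. Suppose that two adjacent points lie in different floors. Moving them horizontally past each other does not change $X_{k+1}$, exchanges their floor labels, and changes $X_k$ by $\sigma_i^{\pm1}$. Now let $\omega$ record the unordered pair of floors of each even pair of points, and the floors of the unpaired points. Given $\omega$, the orders of the pairs are independent and uniform. Hence
$$
u=\E_\omega[M_\omega F_\omega],\qquad M_\omega=\prod_{i\in S(\omega)}\frac{1+\sigma_i}2 .
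$$
Here $S(\omega)$ is the set of even pairs with distinct floors, and $F_\omega(x)$ is the value of $f$ at the state obtained from $x$ by one fixed assignment of floors compatible with $\omega$. For a fixed assignment, the passage from $X_k$ to $X_{k+1}$ is a bijection between states of given lengths. So $\E_\omega\|F_\omega\|^2=a^2$, where $a^2$ is the conditional expectation of $|f(X_{k+1})|^2$ given the lengths at level $k$.

The orbits of $\sigma_i$ have at most three elements, so $(1+\sigma_i)/2$ has norm at most $1/2$ on the range of $Q_i$. The events $i\in S(\omega)$ are independent, with probability at least $3/4$ by (R1). As these normal operators commute,
$$
\E_\omega\|M_\omega^*u\|^2\le\|u\|^2-\tfrac12\|(1-P_e)u\|^2 .
$$
The Cauchy--Schwarz inequality gives $\|u\|^4\le a^2\,\E_\omega\|M^*_\omega u\|^2$. In particular $\|u\|\le a$, and then $\|u\|^2\le a^2-\frac12\|(1-P_e)u\|^2$. Averaging over the lengths, we get $\|(1-P_e)u\|^2\le2\Delta$. The same holds for $P_o$.

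Let $\phi=P_eP_ou$. Then $\|u-\phi\|^2\le8\Delta$ and $\|u\|^2-\|\phi\|^2\le10\Delta$, so $\sum\|Q_i\phi\|^2\le40\Delta$ by Lemma \ref{DL}. By (W1), a function invariant under the Hurwitz moves inside a window $W$ is fixed by $\Pi_W$. Since windows have bounded length, $1-\Pi_W\le C\sum_{i}Q_i$, the sum being over the pairs inside $W$. Lemma \ref{windows} now gives $\|(1-\Pi)\phi\|^2\le C\Delta$, and the result follows.
\end{proof}

On good states, a function fixed by $\Pi$ depends only on the lengths and on $\beta_k$. The next lemma shows that this information is lost in one step. Let $\mathcal E\in\BB$ be the event that every floor of the rectangles of level $k$ contains at least $n^{1/6}$ points.

\begin{lemma}\label{independent}
Conditionally on $\BB$, and uniformly on $\mathcal E$, the law of $(\beta_k,\beta_{k+1})$ converges to the uniform law on the pairs with the prescribed signs. The probability that all four words of levels $k$ and $k+1$ are active tends to $1$.
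\end{lemma}

\begin{proof}
The second claim follows as in \eqref{typical}. For the first, consider the graph $\GG=\GG_k\cup\GG_{k+1}$, whose faces are the floors. By (W2), all homomorphisms $\pi_1(\GG,o)\to S_d$ with the prescribed signs have asymptotically the same number of extensions over the floors, and almost all extensions are surjective. So the restriction of $\rho$ to $\GG$ is asymptotically uniform among them.

The edges common to $\GG_k$ and $\GG_{k+1}$ form $I_k\cup V_{k+1}$, which is a tree by (R3). Thus $\GG$ is obtained by gluing $\GG_k$ to $\GG_{k+1}$ along a tree and then identifying some vertices. Hence $\pi_1(\GG_k)*\pi_1(\GG_{k+1})$ is a free factor of $\pi_1(\GG)$, which proves the claim.
\end{proof}

\begin{prop}\label{contraction}
There exists $\theta<1$ such that, for $n$ large and every new $f\in L^2(\Omega_{k+2})$,
$$
\|1_{G_k}K_kK_{k+1}f\|\le\theta\|f\|.
$$
\end{prop}

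\begin{proof}
Let $f_1=K_{k+1}f$, $f_0=K_kf_1$ and $\Delta=\|f\|^2-\|f_0\|^2$. Set $u=(\Pi f_0)(X_k)$ and $v=(\Pi f_1)(X_{k+1})$. By Lemma \ref{energy}, and since $\|f_1(X_{k+1})-f_0(X_k)\|^2=\|f_1\|^2-\|f_0\|^2$, we have
$$
\|u-f_0(X_k)\|^2+\|u-v\|^2\le C\Delta .
$$

Fix a value of $\overline X_k$ with both lengths at least $n^{1/5}$. On $G_k$, the function $u$ depends only on $\beta_k$. Let $\Var u$ be its variance with respect to the uniform law on the possible values of $\beta_k$. Likewise, given $\BB$, the function $v$ depends only on $\beta_{k+1}$ when both words of level $k+1$ are active. By Lemma \ref{independent}, $\E[|u-v|^2\mid\BB]\ge\frac12\Var u$ on $\mathcal E$. Since $\P(\mathcal E\mid\overline X_k)\ge1/2$, we obtain
$$
\Var u\le4\,\E[|u-v|^2\mid\overline X_k].
$$
On the other hand $f_0$ is new, so by \eqref{typical}
$$
\big|\E[1_{G_k}u\mid\overline X_k]\big|^2=\big|\E[1_{G_k^c}f_0\mid\overline X_k]\big|^2=o(1)\,\E[|f_0|^2\mid\overline X_k].
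$$
Therefore $\E[1_{G_k}|u|^2\mid\overline X_k]\le2\Var u+o(1)\E[|f_0|^2\mid\overline X_k]$. Integrating,
$$
\|1_{G_k}f_0\|^2\le C\Delta+o(1)\|f\|^2\le C(\|f\|^2-\|1_{G_k}f_0\|^2)+o(1)\|f\|^2 ,
$$
which implies the statement.
\end{proof}

\section{Recurrence estimates}

Bad states have small measure, but a spectral gap must account for them as well. For instance, all letters but two may lie in a proper subgroup. We first show that long thin strips see the whole monodromy group, whatever the state.

\begin{lemma}\label{strip}
There exist $w_0,n_1$, depending only on $d$ and $c_0$, with the following property. Let $n\ge n_1$, let $\Lambda$ be admissible, and let $S$ be an open rectangle embedded in the torus, with horizontal and vertical sides, of width at least $w_0$ and height at least $1/n$. Then, given any value of the data generating $\FF_0$, the monodromy group of the cover over $S$ is $S_d$ with probability at least $1/2$.
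\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples in which $n$ and the width tend to infinity. We may take the height to be $1/n$, and we pass to subsequences freely. We may assume that the lattices, the rectangles of level $0$ and the lower left corner of $S$ converge, and that $\beta_0$ is constant.

The lower side of $S$ converges to a horizontal half-line $\gamma$. The limit torus has no closed horizontal leaf, so after discarding an initial piece, $\gamma$ avoids $I_0$ and crosses the rectangles at pairwise distinct heights. We call each crossing a \emph{pass}. For fixed $r$ and large $n$, the strip $S$ contains $r$ bands of height $1/n$ following the first $r$ passes.

The holonomy along the lower side of $S$ is computed as follows. A pass at height $y$ contributes the product of the letters whose points are above $y$, and between passes there are factors which depend only on $\beta_0$. A point of $S$ with letter $t$ contributes the element $utu^{-1}$ to the monodromy over $S$, where $u$ is the holonomy accumulated before its string.

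\smallskip
{\bf Step 1: decomposition of the words.} Call a sequence of blocks \emph{thick}, with group $H$, if they are concatenations of a number tending to infinity of blocks generating $H$. Along a subsequence, any sequence of words splits into a fixed number of thick blocks and single letters. To see this, let $H$ be the group generated by the word, and repeatedly cut off the shortest prefix which generates $H$. If the number of cuts is unbounded, the word is thick. If it is bounded, then each piece without its last letter, and also the remainder, generates a smaller group, and we conclude by induction.

Among all sequences of blocks of length at least a constant times $n$, along subsequences, choose one, $D$, whose group $H_D$ is constant and of least order. By minimality, any sequence of sub-blocks of $D$ with length at least a constant times $n$ eventually generates $H_D$, and is therefore thick. Let $\tau$ be the most frequent letter of $D$. Split the rest of the two words into thick blocks and single letters. We may assume that $\tau$, the single letters and the groups of the blocks do not depend on $n$.

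\smallskip
{\bf Step 2: the limit process.} Fix $r$, and condition on the heights of the single letters and on which points lie in each of the $r$ bands. The number of points in the bands is tight, and with probability tending to $1$ none of them is a single letter. Those in $D$ cut it into pieces of length at least $\eta n$, with a probability whose lower limit tends to $1$ as $\eta\to0$. The numbers of points of $D$ with letter $\tau$ in the different bands through $D$ are asymptotically independent Poisson variables, with means bounded from below. The remaining heights are independent, so Lemma \ref{subproduct} applies to these pieces of $D$ and to the other thick blocks.

Thus the holonomy along the first $r$ passes converges in law to the following process. The single letters have independent uniform heights, and each one acts when $\gamma$ passes below it. At each pass, every thick block contributes an independent uniform element of its group. At each pass through $D$, independently and with probability at least some $c_1>0$, the element $uv\tau v^{-1}u^{-1}$ is \emph{detected}, that is, it occurs as the monodromy of a point of $S$. Here $u$ is the holonomy on entering $D$, and $v$ is an independent uniform element of $H_D$.

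\smallskip
{\bf Step 3: every transposition is detected.} Fix the heights of the single letters. Almost surely they lie on distinct horizontal leaves, none containing $\gamma$. Take the state of one term of our sequence and realize it on the limit torus, keeping these heights and giving generic heights to the other points.

The associated Galois cover with group $S_d$ is a connected translation surface without horizontal saddle connections. By Keane's theorem \cite{Ke} its horizontal flow is minimal, so the time needed to reach a given transversal is bounded. Hence there exists $R$ such that, starting from any point of $\gamma$ and any holonomy, and for any $u\in S_d$, the holonomy of this cover along $\gamma$ enters $D$ with the value $u$ within $R$ passes.

In this cover each thick block contributes elements of its own group. So the same evolution has probability bounded from below in the limit process, and so has the further event that $u\tau u^{-1}$ is then detected. The bound does not depend on the past. Therefore every transposition is almost surely detected at some pass. Taking $r$ large and then $n$ large, the monodromy over $S$ is $S_d$ with probability greater than $1/2$, a contradiction.
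\end{proof}

We now fix $\lambda\ge Aw_0$ satisfying (R1)--(R3), and $L\ge4A^5\lambda^2$ large enough for the preceding sections. Let
$$
m=\lfloor\log_\lambda(n/A)\rfloor .
$$

\begin{prop}\label{recurrence}
There exists $c>0$ such that, for $n$ large and $N-k\ge2m$,
$$
\P(X_N\notin G_N\mid\FF_k)\le n^{-c}.
$$
\end{prop}

\begin{proof}
Let $\ell=\lfloor\epsilon m\rfloor$, with $\epsilon>0$ small, and let $\mathcal I=\{N-\ell,\dots,N-1\}$. We identify a block with its set of points.

Let $B$ be a block of level $j\le N-m$, and let $i\in\mathcal I$. For each slab $s$ of level $i$ of the rectangle containing $B$, the points of $B$ in $s$ form a block $B_s$ of level $i$. Define
$$
Y_i(B)=\sum_s q_s\,1\{B_s\text{ contains a generating block of at most $L$ points}\},
$$
and $p_i(B)=\E[Y_i(B)\mid\FF_j]$. Both numbers belong to $[0,1]$. The variable $Y_i(B)$ is determined by the letters of $B$ and the heights of its points, since a vertical strip spanning $B$ contains no other point of $P$. So disjoint blocks behave independently given $\FF_j$. Let $\Sigma_j$ be the maximum of $\sum_Bp_i(B)$ over all $i\in\mathcal I$ and all families of disjoint blocks of level $j$.

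\smallskip
{\bf Branching.} Let $j<N-m$, and take $i$ and a family realizing $\Sigma_j$. Summing over the floors $s$, we have $Y_i(B)=\sum q_sY_i(B_s)$. So the variables $U_B=\sum q_sp_i(B_s)\in[0,1]$ are independent given $\FF_j$, with means $p_i(B)$. The blocks $B_s$ are disjoint, and (R1) gives $\Sigma_{j+1}\ge4\sum_BU_B$. Since $\E e^{-U}\le e^{-0.63\,\E U}$ for $U\in[0,1]$,
\begin{equation}\label{branch}
\E[e^{-\Sigma_{j+1}/4}\mid\FF_j]\le e^{-0.63\,\Sigma_j}.
\end{equation}

\smallskip
{\bf Immigration.} Suppose that $j+m\in\mathcal I$, and let $B$ be the whole word of one rectangle of level $j+1$. Rescale by some $a_t$ so that level $j$ becomes level $0$. Each slab of level $j+m$ of this rectangle then has width at least $\lambda/A\ge w_0$, height at least $1/n$, and area at most $A^3\lambda^2/n$.

Given $\FF_j$, the points of the slab form a generating block with probability at least $1/2$, by Lemma \ref{strip}. Their expected number is at most $A^5\lambda^2$, so it exceeds $L$ with probability at most $1/4$. Hence $\E[p_{j+m}(B)\mid\FF_j]\ge1/4$, and
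\begin{equation}\label{immig}
\E[e^{-\Sigma_{j+1}/4}\mid\FF_j]\le1-\tfrac14(1-e^{-1/4})\le0.945 .
\end{equation}

Using \eqref{branch} if $\Sigma_j\ge0.1$ and \eqref{immig} otherwise, we get
$$
\E[e^{-\Sigma_{j+1}/4}\mid\FF_j]\le0.97\,e^{-\Sigma_j/4}
$$
for the $\ell$ values $N-m-\ell\le j<N-m$. Thus $\E[e^{-\Sigma_{N-m}/4}\mid\FF_k]\le0.97^\ell$.

\smallskip
{\bf Survival.} Take $i$ and a family realizing $\Sigma_{N-m}$. As in \eqref{branch},
$$
\E[e^{-\sum_BY_i(B)}\mid\FF_k]\le\E[e^{-0.63\,\Sigma_{N-m}}\mid\FF_k]\le0.97^\ell .
$$
So $\sum_BY_i(B)>1$ except with probability $e\cdot0.97^\ell$. The weights in these sums are at most $A^2\lambda^{\ell-m}\le n^{-1/2}$. In that case there are therefore at least $n^{1/2}$ disjoint generating blocks of level $i$, each with at most $L$ points.

Fix a rectangle of level $N$. By (R2), for each of these blocks there is a slab of level $N$ of its rectangle which lies in the fixed rectangle. Given $\FF_i$, all the points of the block fall in this slab with probability at least $(A^{-2}\lambda^{-\ell})^L$, which exceeds $n^{-1/4}$ if $\epsilon$ is small. When they do, they form a generating block of level $N$. These events are independent, so at least $n^{1/5}$ of them occur, except with probability $e^{-n^{1/5}}$. This holds for both rectangles of level $N$, and $0.97^\ell$ is at most a negative power of $n$. The result follows.
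\end{proof}

\begin{thm}\label{decay}
There exist $\delta>0$ and $n_0$, depending only on $d$ and $c_0$, such that for $n\ge n_0$, every admissible $\Lambda$ and every new $f\in L^2(\Omega_{k+4m})$,
$$
\|K_k\cdots K_{k+4m-1}f\|\le\lambda^{-\delta m}\|f\|.
$$
\end{thm}

\begin{proof}
For a new function $u$ of level $N\ge k+2m$, let
$$
u^\flat=1_{G_N}\big(u-\E[u\mid\overline X_N,\,X_N\in G_N]\big).
$$
Then $u^\flat$ is new and $\|u^\flat\|\le\|1_{G_N}u\|$. By \eqref{typical}, $u-u^\flat$ differs from $1_{G_N^c}u$ by a function of norm at most $\|u\|/n$. By Proposition \ref{recurrence} and the Cauchy--Schwarz inequality,
$$
\|K_k\cdots K_{N-1}1_{G_N^c}u\|\le n^{-c/2}\|u\| .
$$
So, after decreasing $c$, we have $\|K_k\cdots K_{N-1}(u-u^\flat)\|\le n^{-c}\|u\|$.

Starting from $f$, we repeat $m$ times the following operation: apply the next two Markov operators, and replace the result $u$ by $u^\flat$. By Proposition \ref{contraction}, each operation multiplies the norm by at most $\theta$. Each changes the final result by at most $n^{-c}\|f\|$. Hence
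$$
\|K_k\cdots K_{k+4m-1}f\|\le(\theta^m+mn^{-c})\|f\|,
$$
and we conclude because $\lambda^m\le n$.
\end{proof}

\section{From the model to the Teichm\"uller flow}\label{final}

\subsection{A convex cocompact subgroup}

Let $\Gamma_0\subset\Gamma$ be a free convex cocompact subgroup of rank two, for instance the one generated by large powers of two independent hyperbolic matrices. Let $|\gamma|$ be the word length in $\Gamma_0$.

The segment joining two points of an orbit of $\Gamma_0$ in the hyperbolic plane is at bounded distance from a geodesic with both endpoints in the limit set. These geodesics project into a compact part of the modular surface. By Mahler's criterion, there exists $c_0>0$ such that every $\gamma\in\Gamma_0$ can be written as
\begin{equation}\label{cartan}
\gamma=b'a_tb,\qquad t\ge\max(0,c|\gamma|-C),
\end{equation}
with $b,b'$ in a fixed compact subset of $\SL(2,\R)$ and $\Lambda=b\Z^2$ admissible. This is our choice of $c_0$.

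We give $Z_n$ the path metric lifted from the flat configuration space. Lipschitz functions are dense in $L^2(Z_n)$. Conditional expectation on $\BB$ is an average over the fibers of a covering map, so it preserves Lipschitz functions. Hence new Lipschitz functions are dense among new functions.

\begin{lemma}\label{coefficients}
Let $d\ge3$. There exists $\eta>0$, depending only on $d$, such that for $n\ge n_0$ and every bounded new Lipschitz function $f$ on $Z_n$ there is a constant $C_f$ with
$$
|\langle f\circ\gamma,f\rangle|\le C_fe^{-\eta|\gamma|}\quad\text{for all }\gamma\in\Gamma_0 .
$$
\end{lemma}

\begin{proof}
Use \eqref{cartan} to transport the integral to $Z_n(\Lambda)$. It becomes $\langle\phi,h\rangle$, where $\phi=f\circ b'\circ a_t$ and $h=f\circ b^{-1}$. Let $M=\lfloor t/(3\log\lambda)\rfloor$.

The rectangles of level $-2M$ have height at most $A\lambda^{2M}$, and $a_t$ contracts vertical displacements by $e^{-t}\le\lambda^{-3M}$. So $\phi$ is within $C_f\lambda^{-M}$ of $\phi'=\E[\phi\mid\FF_{-2M}]$.

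The rectangles of level $-M$ have width at most $A\lambda^{-M}$. So $h$ is within $C_f\lambda^{-M}$ of its conditional expectation $h'$ given $X_{-M}$ and the heights of the points in these rectangles, listed from left to right. Given $X_{-M}$, these heights are independent of $\FF_{-M}$. Hence $\E[h'\mid\FF_{-M}]=\E[h\mid X_{-M}]$, which is a new function $\psi(X_{-M})$. Then
$$
\langle\phi',h'\rangle=\langle\phi',(K_{-2M}\cdots K_{-M-1}\psi)(X_{-2M})\rangle .
$$
By Theorem \ref{decay}, this is at most $\lambda^{\delta m}\lambda^{-\delta M/4}\|f\|^2$ in absolute value. The factor $\lambda^{\delta m}$ can be absorbed in $C_f$, and the lemma follows from \eqref{cartan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discrete}]
Let $\nu$ be the uniform measure on the two generators of $\Gamma_0$ and their inverses, and let $\mathcal A$ be the corresponding self-adjoint averaging operator on $L^2_0(Z_n)$. It is enough to bound $\|\mathcal A\|$ away from $1$ independently of $n\ge n_0$. The operator preserves both the new functions and the $\BB$-measurable ones.

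Consider first the new functions, which are non-zero only if $d\ge3$. We may decrease $\eta$ so that $\theta=(3e^{-\eta}+e^\eta)/4<1$. Each step of the random walk increases the word length with probability at least $3/4$. So, for $f$ as in Lemma \ref{coefficients},
$$
\langle\mathcal A^{2j}f,f\rangle\le C_f\sum_\gamma\nu^{*2j}(\gamma)e^{-\eta|\gamma|}\le C_f\theta^{2j}.
$$
Thus the spectral measure of $f$ is supported in $[-\theta,\theta]$. By density, $\|\mathcal A\|\le\theta$ on new functions.

For the $\BB$-measurable functions, let $z_1,\dots,z_n\in\R^2$ be generic, and let $P$ be the image of $\{2z_1,\dots,2z_n\}$ in $\R^2/\Z^2$. Since $n$ is even, the sum of the segments $[0,2z_i]$ is a chain modulo $2$ with boundary $P$. Intersection with it defines a sign character $\varepsilon$ of the complement of $P$, equal to $-1$ around each point.

The pair $(P,\varepsilon)$ depends only on the $z_i$ modulo $\Z^2$, and adding half-periods to $z_1$ produces all four such characters. In particular the space of pairs $(P,\varepsilon)$ is connected, so $Z_n$ covers it with constant degree. We obtain a measure-preserving $\Gamma$-equivariant map from $(\R^2/\Z^2)^n$ onto the factor of $Z_n$ defined by $\BB$. By Fourier analysis, the $\BB$-measurable functions of zero mean embed in $\ell^2(\Z^{2n}\setminus\{0\})$. All non-trivial elements of $\Gamma_0$ are hyperbolic, so $\Gamma_0$ acts freely on $\Z^{2n}\setminus\{0\}$. Hence on these functions $\|\mathcal A\|\le\sqrt3/2$, its norm in the regular representation.
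\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G=\SL(2,\R)$ and $n=2g-2$. To $(b,z)\in G\times Z_n$ we associate the cover of $\R^2/b\Z^2$ determined by $bz$, rescaled to area one. This defines a $G$-equivariant measure-preserving map from $(G\times Z_n)/\Gamma$ to $(\MM_{d,g},\mu_{d,g})$. Therefore
$$
L^2_0(\mu_{d,g})\subset L^2_0(G/\Gamma)\oplus\operatorname{Ind}_\Gamma^GL^2_0(Z_n).
$$
The representation $L^2_0(G/\Gamma)$ has no almost invariant vectors. By a result of Margulis (see \cite[Proposition 5]{BC}), it follows that if a unitary representation of $\Gamma$ has no almost invariant vectors, then neither does the induced representation of $G$. We apply this to the direct sum in Theorem \ref{discrete}. Each of the finitely many genera with $2g-2<n_0$ has a spectral gap by \cite{AG}. So $\mathcal H=\bigoplus_{g\ge2}L^2_0(\mu_{d,g})$ has no almost invariant vectors.

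By Ratner's theorem \cite{Ra} (see also Appendix B of \cite{AGY}), there exists $\delta>0$, depending on this gap and on $\alpha$, such that $\sup_{t\ge0}e^{\delta t}|\langle\phi,\psi\circ T_t\rangle|$ is finite for all $\phi,\psi\in\mathcal H$ with finite norm $\|\cdot\|_\alpha$. These vectors form a Banach space, so the uniform boundedness principle bounds the supremum by $C\|\phi\|_\alpha\|\psi\|_\alpha$. Restricting to each summand of $\mathcal H$ gives the theorem.
\end{proof}

\begin{thebibliography}{AALV}

\bibitem[AW]{AW} R. Adler and B. Weiss, \emph{Similarity of automorphisms of the torus}, Mem. Amer. Math. Soc. 98 (1970).

\bibitem[AALV]{AALV} D. Aharonov, I. Arad, Z. Landau and U. Vazirani, \emph{The detectability lemma and quantum gap amplification}, Proc. STOC 2009.

\bibitem[AAV]{AAV} A. Anshu, I. Arad and T. Vidick, \emph{A simple proof of the detectability lemma and spectral gap amplification}, Phys. Rev. B 93 (2016); arXiv:1602.01210.

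\bibitem[AG]{AG} A. Avila and S. Gou\"ezel, \emph{Small eigenvalues of the Laplacian for algebraic measures in moduli space, and mixing properties of the Teichm\"uller flow}, Ann. of Math. 178 (2013).

\bibitem[AGY]{AGY} A. Avila, S. Gou\"ezel and J.-C. Yoccoz, \emph{Exponential mixing for the Teichm\"uller flow}, Publ. Math. IH\'ES 104 (2006).

\bibitem[AR]{AR} A. Avila and M. J. Resende, \emph{Exponential mixing for the Teichm\"uller flow in the space of quadratic differentials}, Comment. Math. Helv. 87 (2012).

\bibitem[BLS]{BLS} L. Babai, E. Luks and \'A. Seress, \emph{Fast management of permutation groups I}, SIAM J. Comput. 26 (1997).

\bibitem[BD]{BD} D. Bayer and P. Diaconis, \emph{Trailing the dovetail shuffle to its lair}, Ann. Appl. Probab. 2 (1992).

\bibitem[BC]{BC} B. Bekka and Y. Cornulier, \emph{A spectral gap property for subgroups of finite covolume in Lie groups}, Colloq. Math. 118 (2010); arXiv:0903.4367.

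\bibitem[EMc]{EMc} J. Ellenberg and D. B. McReynolds, \emph{Arithmetic Veech sublattices of $\SL(2,\Z)$}, Duke Math. J. 161 (2012).

\bibitem[EMM]{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\SL(2,\R)$ action on moduli space}, Ann. of Math. 182 (2015).

\bibitem[FNW]{FNW} M. Fannes, B. Nachtergaele and R. Werner, \emph{Finitely correlated states on quantum spin chains}, Comm. Math. Phys. 144 (1992).

\bibitem[GK]{GK} D. Gabai and W. Kazez, \emph{The classification of maps of surfaces}, Invent. Math. 90 (1987).

\bibitem[Ke]{Ke} M. Keane, \emph{Interval exchange transformations}, Math. Z. 141 (1975).

\bibitem[Kl]{Kl} P. Kluitmann, \emph{Hurwitz action and finite quotients of braid groups}, in Braids, Contemp. Math. 78 (1988).

\bibitem[Kn]{Kn} S. Knabe, \emph{Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets}, J. Stat. Phys. 52 (1988).

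\bibitem[Ma]{Ma} M. Magee, \emph{On Selberg's eigenvalue conjecture for moduli spaces of abelian differentials}, Compos. Math. 155 (2019).

\bibitem[MW]{MW} C. Matheus and G. Weitze-Schmith\"usen, \emph{Explicit Teichm\"uller curves with complementary series}, Bull. Soc. Math. France 141 (2013).

\bibitem[Ra]{Ra} M. Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems 7 (1987).

\end{thebibliography}

\end{document}
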